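# The attainable set of a two-dimensional scalar conservation law is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit scalar conservation law in the plane, with convex flux components, for which no algorithm decides whether a periodic step function is attainable at a fixed time. Some periodic profiles are attainable only from data with no period. Hence no translation-invariant backward solution operator characterizes the attainable set. The associated optimal control problem is undecidable even up to a fixed error. This last result holds for an open set of fluxes containing pairs of uniformly convex polynomials.

## 1. Introduction

Let $S_t$ be the Kružkov semigroup of $u_t+\operatorname{div}F(u)=0$, and regard the initial datum as a control. Two basic problems are to describe the attainable set
$$\mathcal A_T=\{S_Tu_0:u_0\in L^\infty\}$$
and to compute a control that brings the solution as close as possible to a given target.

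### Known results

In one dimension with strictly convex flux, attainability is characterized by Oleinik-type inequalities, and optimal controls are obtained by a backward construction [1, 2, 3]. Esteve-Yagüe and Zuazua [4] characterize attainability for every convex flux, smooth or not, and for convex Hamilton–Jacobi equations in any dimension.

Adimurthi, Ghoshal and Marcati [5] began this program for convex fluxes with a spatial discontinuity. It was continued in [6, 7]. Ancona and Talamini [8] completed the characterization, both by Oleinik-type inequalities and as the fixed points of a backward–forward operator. They point out that a suitable backward operator is lacking in more general settings.

Beyond the one-dimensional convex case, the results I know give sufficient conditions. Andreianov, Donadello and Marson [9] treat one inflection point. Donadello and Perrollaz [10] prove boundary controllability to trajectories in several dimensions.

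### New results

We show that this program cannot be carried out in two dimensions. Consider
$$u_t+\phi(u)_x+\phi(u-1)_y=0,\qquad \phi(u)=\max(|u|-1,0).\tag{1}$$
Both components of the flux $F=(\phi(u),\phi(u-1))$ are convex, so each one separately is covered by [4].

A *pattern* is a function with values in $\{-1,0,\frac12,1,2\}$ that is constant on each triangle cut out by the lines $x\in\mathbb Z$, $y\in\mathbb Z$, $x-y\in\mathbb Z$. It is *periodic* if it is invariant under some $N\mathbb Z^2$, and *finite* if it equals $\frac12$ outside some $[-N,N]^2$. In either case it is specified by $N$ and a finite table.

**Theorem 1 (exact control).** There is an integer $T>0$ such that the following hold for (1).

- (a) No algorithm decides whether a periodic pattern belongs to $\mathcal A_T$.
- (b) Deciding whether a finite pattern belongs to $\mathcal A_T$ is NP-hard.
- (c) Some periodic pattern is attainable, but not from any datum with a nonzero period.
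- (d) Some periodic pattern is attainable, but not from any computable datum.
- (e) For every $\rho>0$, some unattainable finite pattern agrees on each disc of radius $\rho$ with an attainable one.

In (d), *computable* means that an algorithm produces rational step approximations of any prescribed $L^1$ accuracy on any square.

Part (e) excludes every criterion of finite range, such as an Oleinik inequality. Part (c) excludes backward–forward characterizations, because a map commuting with translations preserves periods:

**Corollary.** No map $B:\mathcal A_T\to L^\infty$ commutes with translations and satisfies $S_TB\omega=\omega$ for all $\omega\in\mathcal A_T$.

The next theorem shows that the obstruction survives both smoothing the flux and allowing an error in the target. For a Lipschitz flux $G:[-1,2]\to\mathbb R^2$ with semigroup $S^G_t$, put
$$\|v\|_{\rm ul}=\sup_{z\in\mathbb Z^2}\|v\|_{L^1(z+[0,1]^2)},\qquad V_G(\omega)=\inf_{-1\le u_0\le2}\|S_T^Gu_0-\omega\|_{\rm ul}.$$
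Let $H(u)=(u^2,(u+2)^3)$.

**Theorem 2 (optimal control).** There are $\varepsilon,\delta_0>0$ such that the following hold, with the same $T$, whenever $0\le\delta\le\delta_0$ and
$$\|G-F-\delta H\|_{C[-1,2]}\le\delta^2.\tag{2}$$

- (a) No algorithm distinguishes periodic patterns with $V_G\le\varepsilon/10$ from those with $V_G\ge\varepsilon$.
- (b) For finite patterns, making this distinction is NP-hard.
- (c) Some periodic pattern has $V_G\le\varepsilon/10$, although every control with a nonzero rational period has cost at least $\varepsilon$.

For $\delta>0$, condition (2) holds on an open set of fluxes. This set contains pairs of polynomials that are uniformly convex on $[-1,2]$: add $\delta H$ to a Bernstein approximation of $F$.

The value of $T$ is immaterial, by scaling. The one-dimensional nonconvex problem is not settled here. Undecidability is known for the long-time behavior of fluid trajectories [11]. In our setting the time is fixed and the forward evolution is a computable $L^1$ contraction.

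**Idea of the proof.** Values in $[0,1]$ form a motionless canvas. Mass above $1$ moves horizontally and paints the canvas. Mass below $0$ moves vertically and erases it. A target can force paint to pass through at least one of several time windows. To pass any paint at all, more than half of the window must be used. The same holds for erasers, so two crossing streams cannot share a window. These discrete choices encode Wang tilings.

## 2. A combinatorial problem

A *tower* has a type, P or E, a *position* $r\in\mathbb Z$, and one, two or three *slots*, which are integers. Its *lifetime* is the interval from its first slot to its last. It also has *clauses*, in one of three ways:

- no clause;
- one clause consisting of all its slots;
- the two clauses $\{j_1,j_2\}$ and $\{j_2,j_3\}$, if its slots are $j_1<j_2<j_3$.

Write $\tau\prec\tau'$ if the lifetimes intersect and $r'-r\in\{1,2\}$. A *system* is a set of towers in which towers with intersecting lifetimes have different positions, and $\tau\prec\tau'$ implies:

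- **(T1)** The types of $(\tau,\tau')$ are not (P, E).
- **(T2)** If both are P, no slot of $\tau'$ lies in the lifetime of $\tau$.
- **(T3)** If both are E, no slot of $\tau$ lies in the lifetime of $\tau'$.

If $\tau\prec\tau'$ have types (E, P) and a common slot $j$, they are *partners at $j$*. By (T2) and (T3), a tower has at most one partner at each slot.

A *selection* chooses some slots of each tower so that every clause contains a chosen slot, and partners at $j$ never both choose $j$.

**Proposition 3.** There is a constant $L$ such that the following hold using only lifetimes of length at most $L$.

1. From a Wang tile set one can compute a doubly periodic system. If the tiles tile the plane, it has a selection. Every selection yields a tiling by a local rule that commutes with the period lattice.
2. From a Boolean circuit one can compute, in polynomial time, a finite system in a box of polynomial size that has a selection exactly when the circuit is satisfiable.

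*Proof.* **Step 1: grid relations.** Put a bit on each edge of the square grid, and prescribe in each cell a relation $\mathcal R\subset\{0,1\}^4$ on its four sides. Cells can act as wires, crossings, branchings, gates, free inputs and tests. Thus a circuit can be laid out in a square block of polynomial size, with unused bits forced to be zero.

Given Wang tiles, code their colors by binary words. Lay out a circuit testing that the words on the four sides of the block form a tile, and repeat the block periodically. Valid assignments then correspond to tilings. For part 2, repeat a block testing that the given circuit outputs true.

**Step 2: planar networks.** We use a variant of the constraint graphs of Hearn and Demaine [12]. A *network* is a plane graph of degree at most three. A solution gives each edge to one endpoint, subject to these needs:

- a *plain vertex* needs at least one incident edge;
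- a *fork* has degree three, and needs its distinguished edge or both other edges;
- a *free end* has degree one and needs nothing.

Direct the edges for reference, and let an edge carry $1$ when it is given to its tail. A plain vertex of degree three imposes $c\ge a\wedge b$ on inputs $a,b$ and output $c$. A fork imposes either $c\ge a\vee b$, or $b,c\ge a$ on one input and two outputs (a copy). Plain vertices of lower degree can force an input to be $0$, forbid two inputs from both being $1$, or *guess* two outputs that are not both $0$.

We first build a *switch* with inputs $(a,b)$ and outputs $(c,d)$. Guess $(g,h)$ between the inputs, copy $g$ to $(g',c)$ and $h$ to $(d,h')$, and forbid $a\wedge g'$ and $h'\wedge b$. This planar network forces $c\ge b$ and $d\ge a$. It permits every $(c,d)\in\{(1,0),(0,1)\}$ satisfying these inequalities.

A pair of adjacent edges $(x_0,x_1)$ *supports* the bit $x$ if $x_x=1$. It *encodes* $x$ if also $x_{1-x}=0$. We have three planar gates on pairs.

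- Negation is a switch.
- For duplication, copy to $(x_0,x_0,x_1,x_1)$ and switch the middle edges.
- For $x\wedge\neg y$, pass from $(x_0,x_1,y_0,y_1)$ to $(x_0,x_1\wedge y_0,y_1)$. Switch the last two edges to get $(x_0,c,d)$, and output $(x_0\vee c,d)$.

In each gate, if the inputs support given bits, the outputs must support the correct results. If the inputs encode bits, the outputs can encode the results. These gates give a planar XOR, and three XORs give the standard planar crossing [13]. So every circuit can be realized.

In each grid cell, let pairs enter from the west and south. Guess two further pairs, and send duplicates of them east and north. Compute the truth value of $\mathcal R$, force edge $0$ of the resulting pair to carry $0$, and give edge $1$ a free end.

A valid grid assignment gives a network solution. Conversely, given a solution, assign to each guessed pair the least bit that it supports. This satisfies all the relations.

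**Step 3: towers.** Draw the network in the plane with abscissa $r$ and height $j$. Replace each vertex by a short vertical segment. Attach its edges at distinct points, leaving to the right, with the distinguished edge of a fork in the middle. Make all edges rational polygonal arcs without horizontal pieces, crossing cell boundaries in fixed straight pieces.

At every local minimum of height along an edge, insert a plain vertex of degree two. Attach the right branch to the bottom of its segment and the left branch to the top, from which it first moves to the right. Treat maxima symmetrically. Subdivision preserves solvability, and now every edge is monotone in height.

Stretch vertically so that each edge is a graph $r=\gamma(j)$ with $|\gamma'|\le\frac14$. Then magnify so that:

- attachment points and cell corners have even integer coordinates;
- disjoint edges and segments are more than $100$ apart;
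- an edge is within $100$ of an incident segment only along the linear piece attached to it.

There are finitely many cell types, so the same factors work for all instances.

For an edge with heights $[j_0,j_1]$, place P-towers with slots $\{2i,2i+1\}$ at positions $2+\lfloor\gamma(2i+1)\rfloor$, for $j_0\le 2i\le j_1-2$. Consecutive positions differ by at most one. Between two consecutive P-towers place an E-tower with slots $\{2i+1,2i+2\}$, one unit to the left of the smaller position. Each of these towers has one clause. Consecutive towers in this chain are partners, and nonconsecutive ones have disjoint lifetimes.

Replace each vertex segment by an E-tower at the same abscissa. Give it the slot $j_0$ for each edge whose lower end it carries, and the slot $j_1-1$ for each edge whose upper end it carries. Its clauses express the need of the vertex.

A vertex tower is a partner of the end tower of each incident chain. Nearby towers of that chain lie strictly to its right. None of them, except the end tower, has a slot of the vertex in its lifetime. Hence (T1)–(T3) hold and there are no other partners. Lifetimes are bounded by an absolute constant.

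The clauses along a chain can be satisfied exactly when its two end vertices do not both choose the corresponding slots. Thus network solutions give selections. Conversely a selection gives a solution, with unclaimed edges given to their lower ends. All these rules are local, which proves part 1.

For part 2, keep only the towers over one block and a margin of two cells. Selections restrict to this subsystem, and any selection of it gives valid bits in the block. ∎

From now on, all systems have lifetimes of length at most $L$.

## 3. Coordinates

Replace $y$ by $-y$, which changes the sign of the second components of $F,G,H$. Shift time to $[-T,0]$. For $-1\le u\le2$ write
$$u=\theta+p-e,\qquad p=(u-1)_+,\qquad e=(-u)_+.$$
Then $F=(p,-e)$, and
$$0\le p\le\theta,\qquad 0\le e\le1-\theta,\qquad pe=0.\tag{3}$$

We use coordinates $(s,x,y)$ with $s=t-x-y$. The time interval becomes the *slab* $-T<s+x+y<0$, and the equation becomes
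$$\theta_s+p_x-e_y=0.$$
The entropies $(u-1)_+$, $u_+$, $(-u)_+$ and $(1-u)_+$ give
$$p_x\le0,\qquad \theta_s+p_x\le0,\qquad e_y\le0,\qquad-\theta_s+e_y\le0.\tag{4}$$
There is a *mirror symmetry* $(x,y,p,\theta,e)\mapsto(y,x,e,1-\theta,p)$.

Fix
$$R=10(L+1),\qquad K=25(L+1),\qquad D=20K,\qquad T=KD.$$

## 4. From selections to solutions

In this section we treat $s$ as time.

### Streets and operations

For $a\in\mathbb Z$, *column $a$* is the strip $aD<x<aD+5$, and its *lane* is $aD<x<aD+1$. Rows and their lanes are defined likewise in $y$. Rows and columns are called *streets*. Column $a$ meets row $b$ in *junction $(a,b)$*.

Outside the junctions, $\theta$ never changes. It is $1$ on rows, $0$ on columns and $\frac12$ off the streets.

*Round $i$* is the interval $iD\le s\le(i+1)D$. Except in the last ten units of that round, junction $(a,b)$ lies inside the slab if
$$-K\le i+a+b\le-1,$$
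and outside it otherwise. Junctions enter and leave only during these last ten units. At other times each street has $K$ junctions in the slab.

We use two operations on a row or its lane.

- **Sweep.** For each $y$, a front runs from left to right, with $dx/ds=1$, through the intervals of the slab where $\theta=0$. It skips the other intervals instantly and changes $\theta$ to $1$. While it runs, $p=1$ on the part of the line to its left. A sweep may stop just before a prescribed column. Its duration is the total length changed, at most $5K$.
- **Beam.** For an interval of $s$, set $p=1$ on the whole strip within the slab. This requires $\theta=1$ there.

On columns we use the mirror operations, which move upward, use $e$, and set $\theta$ to $0$. Outside these operations $p=e=0$.

### Placing the towers

For a tower with position $r$ and lifetime $[m,n]$, put
$$a=Rr-n-1,\qquad b=-Rr-n-1.$$
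A P-tower has:

- a *track*, the lane of row $b$;
- a *gate*, column $a$;
- for each clause with last slot $k$, a *test lane*, the lane of column $a+1+2(n-k)$.

For an E-tower, the track is the lane of column $a$, the gate is row $b$, and the test lanes lie in rows $b+1+2(n-k)$.

The track meets the gate in the *gate cell*, of length $5$. Further downstream it meets each test lane in a unit *test cell*. The gate cell lies in the slab throughout rounds $2m,\dots,2n$. A test cell is in the slab at the start of round $2m$ and leaves at the end of round $2k$.

**Lemma 4.** Let $j$ lie in the lifetimes of distinct towers $\tau,\tau'$. They have no street in common. During rounds $2j$ and $2j+1$, a column of $\tau$ meets a row of $\tau'$ in the slab exactly when $\tau\prec\tau'$. In that case the junction lies in $t>-T+D$, below the gate cell of $\tau$ and to the left of that of $\tau'$.

*Proof.* The column numbers of $\tau$ are within $2L+1$ of $Rr-j$. Its row numbers are within $2L+1$ of $-Rr-j$. Since $r\ne r'$ and $R>4L+2$, the streets are distinct and ordered as claimed.

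For the junction $(a,b)$ in question and $i\in\{2j,2j+1\}$, the number $i+a+b$ is within $4L+3$ of $R(r-r')$. It lies in $[-K+2,-2]$ if $r'-r\in\{1,2\}$. Otherwise it is positive or at most $-K-2$. ∎

### The schedule

The *window* of slot $j$ is the interval of length nine
$$W_j=2jD+(15K+1,\,15K+10).$$
A tower with lifetime $[m,n]$ runs a beam in its gate from $s=2mD+15K$ to $s=(2n+1)D$, except during the windows of its slots.

Choose any slots so that partners never both choose their common slot. In round $2j$, the towers having $j$ as a slot act as follows.

| Step | $s-2jD$ | Action |
|---|---|---|
| 1 | $(0,5K)$ | Each P-tower sweeps its track: entirely at its first slot, and up to its gate at later slots. |
| 2 | $(5K,10K)$ | Each E-tower does the same. |
| 3 | $(10K,15K)$ | Sweep the gate if $j$ is the first slot. Sweep the test lane of any clause beginning at $j$. |
| 4 | $(15K,15K+1)$ | Run a beam in that test lane. |
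| 5 | $(15K+1,15K+10)$ | If $j$ is chosen, sweep the whole track in the first eight units and the gate in the last unit. |
| 6 | $(15K+10,15K+11)$ | Each P-tower sweeps its track up to its gate. |

All these steps end before the last ten units of the round. A junction enters the slab with $\theta=1$ if a gate beam is then running in its row, and with $\theta=0$ otherwise.

We check that the schedule can be carried out.

*Row and column operations never meet at the same $s$.* For one tower this follows from the table. For two towers, Lemma 4 and (T1)–(T3) show that the only strips that cross and are both used in the same round are the tracks of partners. These are used in different steps, except possibly in step 5, where at most one is used.

*The sweeps fit.* Before step 5, the zeros of $\theta$ on a P-track lie in its gate cell, at most two test cells, and its crossing with at most one partner. Indeed, the upstream part was swept in step 1, and no other tower touches the downstream part during the lifetime. The total length is at most $5+2+1=8$. The following sweep of the gate has only the width of the track, one unit, to restore. Step 6 has at most the partner's crossing to restore. The same bounds hold for E-tracks.

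*The beams are allowed.* Their strips have been swept, and nothing crosses them while they run. Entering junctions have the required value, since by Lemma 4 and (T1) no such junction lies on two running gate beams.

### The target

Run the schedule with no slots chosen and take $\theta+p-e$ on $t=0$. Change its value on every test cell to $1$ for P-towers and $0$ for E-towers. No beam covers a test cell as it leaves the slab. Finally, reset to $\frac12$ all unit squares farther than $3T$ from every gate cell. No operation reaches those squares.

Call the result $\omega_\Sigma$, where $\Sigma$ is the system. It is a pattern, because the final $\theta$ is constant on unit squares and beams switch at integer values of $s$. Its value at a point is computable from the towers with gate cells within $4T$ of that point. Translating positions and slots by $(\rho,\kappa)$ translates $\omega_\Sigma$ by
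$$D(R\rho-\kappa,\,-R\rho-\kappa).\tag{5}$$
So doubly periodic systems give periodic patterns, and finite systems give finite patterns.

**Proposition 5.** If $\Sigma$ has a selection, then $\omega_\Sigma$ is attained from a datum with values in $[-1,2]$ whose variation on unit discs is bounded by an absolute constant.

*Proof.* Run the schedule with the selection, and set $\theta=\frac12$ on the distant squares. Then $p,e\in\{0,1\}$, with $p=1$ only where $\theta=1$ and $e=1$ only where $\theta=0$. The measures $\mu=-p_x$ and $\nu=-e_y$ are nonnegative, and $\theta_s=\mu-\nu$. Thus $u=\theta+p-e$ is a weak solution.

Since $\theta$ changes only between $0$ and $1$, the entropy productions are
$$\begin{array}{ll}
-(2-k)\mu&\text{for }(u-k)_+,\quad 1\le k\le2,\\
-k\mu-(1-k)\nu&\text{for }(u-k)_+,\quad 0\le k\le1,\\
-(1+k)\nu&\text{for }(k-u)_+,\quad -1\le k\le0.
\end{array}$$
All are nonpositive, so $u$ is an entropy solution. It is constant on the cells cut out by the planes on which $x$, $y$, $s$, $s-x$ or $s-y$ is an integer. This gives strong traces at $t=-T,0$ and the variation bound.

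It remains to identify the final value. Sweeps do not reach $t=0$, so there $p$ and $e$ come only from beams and do not depend on the choices. Steps 1–4 set $\theta$ to fixed values on fixed sets. Step 5 affects only the gate cell, which is restored, the partner's crossing, which step 6 sets to $1$, and the test cells.

Hence only the final values on test cells can depend on the choices. A test cell of a P-tower is set to $0$ at the first slot of its clause. It leaves with value $1$ if some slot of the clause is chosen. The mirror statement holds for E-towers. Therefore $u(0)=\omega_\Sigma$. ∎

## 5. From solutions to selections

We now consider arbitrary solutions reaching $\omega_\Sigma$. First we show that large initial values are of no use.

**Lemma 6.** If a bounded entropy solution on $[-T,0]$ ends at $\omega_\Sigma$, then $-1\le u\le2$ for $t>-T+D$.

*Proof.* Use the coordinates $(t,x,y)$. We claim that $\partial_t\beta(u)\le0$ for every nonnegative $\beta\in C_c^1(0,1)$. By $L^1_{\rm loc}$ stability it suffices to treat BV solutions.

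Since $F=0$ on $[0,1]$, the equation and the BV chain rule [14, Theorem 3.99] show that the diffuse part of $\partial_t\beta(u)$ vanishes. At a jump, let the normal $N$ point toward the trace $u^+$. If $u^+\in(0,1)$, take $k\in(0,1)$ strictly between the traces. The inequality for whichever of $(u-k)_+$ and $(k-u)_+$ vanishes at $u^-$ gives $N_t\le0$. Likewise $u^-\in(0,1)$ implies $N_t\ge0$. Hence $(\beta(u^+)-\beta(u^-))N_t\le0$, proving the claim.

Take $\beta$ with a unique maximum at $\frac12$. It follows that $u=\frac12$ off the streets at all times.

The entropies $(u-2)_+$ and $(-1-u)_+$ are nonincreasing along lines with velocities $(1,-1)$ and $(-1,1)$, respectively. In a time interval of length $D$, such a line spends at most ten units on streets. So both entropies vanish after time $-T+D$. ∎

A *relaxed solution ending at $\omega$* is a bounded triple $(p,\theta,e)$ on $\{t>-T+D\}$ such that:

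- (4) holds in distributions;
- (3) holds almost everywhere for $t<0$;
- for $t>0$, the functions $p,\theta,e$ are independent of $x,s,y$, respectively, and their values on $t=0$ are the three components of $\omega$.

An entropy solution as in Lemma 6 gives a relaxed solution by extension. Indeed, the entropy densities have no jump at $t=0$, and (4) holds with equality for $t>0$.

For a slot $j$ of a P-tower $\tau$ with gate cell $(x_0,x_0+5)\times Y$, define
$$M(\tau,j)=\int_{W_j\times(x_0+5,x_0+6)\times Y}p.$$
For E-towers use the mirror definition.

**Proposition 7.** For a relaxed solution ending at $\omega_\Sigma$, the slots with $M(\tau,j)>0$ form a selection.

*Proof.* Every scheduled beam is present in the relaxed solution. For a column beam, the target gives $e=1$ where the beam meets $t=0$. Then $e_y\le0$ gives $e=1$ along it, and (3) gives $\theta=p=0$ there. Row beams are symmetric.

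**Every clause is met.** Consider a clause of a P-tower with first slot $i$ and last slot $k$. Suppose $M=0$ for all its slots, and put
$$J=(2iD+15K,\,(2k+1)D).$$
For $s\in J$ we have $p=0$ on the track beyond the gate. This follows from $p_x\le0$, using the gate beam outside the windows and $M=0$ inside them.

Thus $\theta_s\le0$ on the test cell for $s\in J$. The test beam gives $\theta=0$ there during the first unit of $J$. But each point of the cell reaches $t=0$ before $J$ ends, and afterward $\theta=1$. This is a contradiction. E-towers are symmetric.

**Using a window takes five units.** Suppose $M(\tau,j)>0$ for a P-tower with gate cell $Q=(x_0,x_0+5)\times Y$. Let
$$I=\Big\{s\in W_j:\int_Qp(s,\cdot)>0\Big\},\qquad\lambda(s)=|I\cap(-\infty,s)|.$$
On $Q$, during and just before the window, $p\le\mathbf 1_I(s)\theta$. Test $\theta_s+p_x\le0$ with
$$\varphi(s,x)=(x-x_0-\lambda(s))_+\,(x_0+5-x).$$
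This function is Lipschitz and nonnegative on $Q$, and vanishes at both ends in $x$. In distributions in $s$,
$$\frac d{ds}\int_Q\theta\varphi\le\int_Q(\theta\varphi_s+p\varphi_x)\le\int_{Q\cap\{x>x_0+\lambda\}}(x_0+5-x)(p-\mathbf 1_I\theta)\le0.$$
Just before the window, $\theta=0$ on $Q$. Hence $\theta=p=0$ on $Q\cap\{x>x_0+|I|\}$ throughout the window. If $|I|<5$, then $p_x\le0$ forces $M(\tau,j)=0$. Therefore $|I|\ge5$.

**Partners cannot share a window.** Suppose the E-partner also has $M>0$. Its corresponding set $I'\subset W_j$ has measure at least five. Since $|W_j|=9$, we have $|I\cap I'|>0$.

By Lemma 4, the tracks cross in a unit square $X\times Y$ upstream of both gates. Fix almost any $s\in I\cap I'$. Since $p_x\le0$, we have $p>0$ on $X\times Y'$ for some $Y'\subset Y$ of positive measure. Since $e_y\le0$, we have $e>0$ on $X'\times Y$ for some $X'\subset X$ of positive measure. Then $pe>0$ on $X'\times Y'$, contrary to (3). ∎

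## 6. Proof of Theorem 1

Propositions 5 and 7 and Lemma 6 give
$$\omega_\Sigma\in\mathcal A_T\iff\Sigma\text{ has a selection}.$$

**(a), (b).** Apply Proposition 3, Berger's theorem that tileability by Wang tiles is undecidable [15], and the NP-hardness of circuit satisfiability.

**(c).** Take Wang tiles that tile the plane but admit no tiling with a nonzero period [15, 16]. The associated pattern is attainable. Suppose it is attained from a datum with period $h\ne0$. The solution and the pattern then have period $h$.

The pattern has horizontal and vertical jumps, and all such jumps lie on integer lines. So $h\in\mathbb Z^2$. By (5), a nonzero multiple of $h$ corresponds to an element of the period lattice of $\Sigma$. The selection $\{M>0\}$ is invariant under that element, and so is the resulting tiling. This is a contradiction.

**(d).** Take Wang tiles that tile the plane but admit no computable tiling [17]. Suppose their pattern is attained from a computable datum. By $L^1$ contraction and Kuznetsov's error estimate for monotone schemes [18], the numbers $M(\tau,j)$ are uniformly computable.

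For each clause, approximate its numbers until one is certified positive, and choose that slot. By Proposition 7 the search terminates and gives a computable selection. This yields a computable tiling, a contradiction.

**(e).** Take towers with slot sets
$$\{0\},\{0,1\},\{1,2\},\dots,\{2N,2N+1\},\{2N+1\},$$
alternately of type E at position $0$ and type P at position $1$, each with one clause. This system has no selection, but it has one after either end tower is deleted. A deletion changes the pattern only within a bounded distance of that end. For large $N$, no disc of radius $\rho$ meets both affected regions. ∎

## 7. Proof of Theorem 2

The only nonlinear condition on a relaxed solution is $pe=0$. We show that it survives weak limits.

We use the following averaging lemma [19, 20]. Let $\chi_n(t,X,\xi)$ be bounded in $L^\infty$ and supported in a fixed compact set. Suppose
$$\partial_t\chi_n+b(\xi)\cdot\nabla_X\chi_n=(1-\Delta_{t,X})^{1/2}(1-\partial_\xi^2)g_n,$$
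where $(g_n)$ is precompact in $L^q$ for some $1<q\le2$. Suppose that $b$ is smooth and that $\{\xi:\alpha+b(\xi)\cdot\zeta=0\}$ is null for every $(\alpha,\zeta)\ne0$. Then $\int\chi_n\,d\xi$ is precompact in $L^1$.

**Lemma 8.** Let $G_n$ satisfy (2) with $\delta_n\to0$. Let $u_n$ be entropy solutions for $G_n$ in the slab, with values in $[-1,2]$. If $p_n\rightharpoonup p$ and $e_n\rightharpoonup e$ weakly-$*$, then $pe=0$.

*Proof.* **Step 1: continuity along each layer.** Use the coordinates $(t,x,y)$. Fix $k\in\{-1,0,1\}$. Let $w$ be the constant value of $F'$ on $(k,k+1)$, and let $v_n$ be the truncation of $u_n$ to $[k,k+1]$. We claim that for every compact subset $\Omega$ of the slab,
$$\lim_{\rho\to0}\limsup_{n\to\infty}\sup_{|h|\le\rho}\|v_n(\cdot+h(1,w))-v_n\|_{L^1(\Omega)}=0.\tag{6}$$

The dissipation measures $\mu_{n,\xi}\ge0$ of the entropies $(u_n-\xi)_+$ are locally bounded, uniformly in $n$ and $\xi$. For $\xi\in[k,k+1]$,
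$$\partial_t(v_n-\xi)_++\operatorname{div}\big[\mathbf 1_{v_n>\xi}(G_n(v_n)-G_n(\xi))\big]=\mu_{n,k+1}-\mu_{n,\xi}.\tag{7}$$
If $\delta_n=0$, taking $\xi=k$ bounds the derivative of $v_n$ along $(1,w)$ as a measure, which gives (6). So assume $\delta_n>0$.

For $z\in\mathbb R^2$ set $U_{n,z}(t,X)=v_n(t,z+tw+\delta_nX)$. By (2), equation (7) becomes
$$\partial_t(U_{n,z}-\xi)_++\operatorname{div}_X\big[\mathbf 1_{U_{n,z}>\xi}(H(U_{n,z})-H(\xi))+r_{n,z}\big]=\sigma_{n,z}.$$
Here $|r_{n,z}|\le2\delta_n$, and $\sigma_{n,z}$ is the pullback of the right side of (7).

Fix an open interval $J\Subset(-T,0)$ containing the times of $\Omega$, and a large disc $B$. Let $A_n(z)$ be the mass of $|\sigma_{n,z}|$ on $J\times\{|X|<2\}\times(k,k+1)$. By Fubini's theorem,
$$\int_BA_n(z)\,dz\le C.\tag{8}$$

Consider any sequence $z_n$ with $A_n(z_n)\le\Lambda$. The functions $\chi_n=\mathbf 1_{U_{n,z_n}>\xi}$ satisfy
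$$\partial_t\chi_n+H'(\xi)\cdot\nabla_X\chi_n=\partial_\xi(\operatorname{div}_Xr_{n,z_n}-\sigma_{n,z_n}).$$
After multiplication by cutoffs, the right side has the form required by the averaging lemma. Indeed $r_{n,z_n}\to0$ uniformly, and bounded measures on a compact subset of $\mathbb R^4$ are precompact in $W^{-1,q}$ for $1<q<4/3$. Nondegeneracy holds because $1,\xi,(\xi+2)^2$ are linearly independent. Hence $U_{n,z_n}$ is precompact in $L^1_{\rm loc}(J\times\{|X|<2\})$.

The same applies along every subsequence. So, for fixed $\Lambda$, the $L^1$ change of $U_{n,z}$ under time shifts of size at most $\rho$ tends to zero on compact sets, as $n\to\infty$ and then $\rho\to0$, uniformly over $z$ with $A_n(z)\le\Lambda$. By (8), the remaining $z\in B$ have measure at most $C/\Lambda$.

Integrate over $z\in B$ and $|X|<1$. A time shift of $U_{n,z}$ is a shift of $v_n$ along $(1,w)$, so the left side of (6) is at most $C'/\Lambda$. Letting $\Lambda\to\infty$ proves (6).

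**Step 2: the product.** In the coordinates $(s,x,y)$, (6) controls shifts of $p_n$ in $x$, of $\theta_n$ in $s$, and of $e_n$ in $y$. Join $Z$ to $Z+h$ by moving first in $x$ to $Z'$, then in $s$ to $Z''$, and then in $y$.

If $p_n(Z')e_n(Z'')>0$, then $\theta_n(Z')=1$ and $\theta_n(Z'')=0$. Therefore
$$p_n(Z)e_n(Z+h)\le|p_n(Z)-p_n(Z')|+|\theta_n(Z')-\theta_n(Z'')|+|e_n(Z'')-e_n(Z+h)|.$$
Average in $h$ against an even mollifier $\eta_\rho$ and integrate over $\Omega$. For fixed $\rho$, we have $e_n*\eta_\rho\to e*\eta_\rho$ locally uniformly. So (6) gives $\int_\Omega p\,(e*\eta_\rho)\to0$ as $\rho\to0$. Hence $pe=0$. ∎

**Lemma 9.** There are $c,\varepsilon,\delta_0>0$ with the following property. Let $\Sigma$ be any system, and let $G$ satisfy (2) with $\delta\le\delta_0$. If an entropy solution for $G$ has values in $[-1,2]$ and $\|u(0)-\omega_\Sigma\|_{\rm ul}\le\varepsilon$, then the slots with $M>c$ form a selection.

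*Proof.* Consider systems $\Sigma_n$ and solutions $u_n$ for which $\delta_n$ and the terminal errors tend to zero, with one marked tower in each system. Translate the marked tower to position $0$ and first slot $0$.

There are finitely many possible towers in a bounded region. Along a subsequence, the systems therefore stabilize on every bounded region to a system $\Sigma$, and their patterns stabilize to $\omega_\Sigma$.

Extend $(p_n,\theta_n,e_n)$ to $t>0$ as in Section 5, using $u_n(0)$. These triples satisfy (4) up to divergences of fields of size $O(\delta_n)$. By Lemma 8, every weak-$*$ limit is a relaxed solution ending at $\omega_\Sigma$. The numbers $M$ pass to the limit.

Suppose that, for arbitrarily small $c,\varepsilon,\delta_0$, some clause could have $M\le c$ at all its slots. Marking its tower gives a limit in which a clause has $M=0$ at every slot, contrary to Proposition 7. We may thus fix $c>0$ so that every clause is met whenever $\varepsilon$ and $\delta_0$ are small.

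For this $c$, suppose that partners could both have $M>c$ at their common slot for arbitrarily small $\varepsilon,\delta_0$. In the limit both would have $M\ge c$, again contrary to Proposition 7. ∎

We can now finish the proof. If $\Sigma$ has no selection, Lemma 9 gives $V_G(\omega_\Sigma)\ge\varepsilon$.

If $\Sigma$ has a selection, take the datum $u_0$ from Proposition 5. The solution $S^G_tu_0$ satisfies the Kružkov inequalities for $F$ up to the divergence of a field bounded by $2\|G-F\|_\infty$. The local Kuznetsov estimate of Bouchut and Perthame [21] gives, for $\|G-F\|_\infty\le1$,
$$\|S_T^Gu_0-S_Tu_0\|_{\rm ul}\le C\|G-F\|_\infty^{1/2}.$$
The constant depends only on $T$, on $\operatorname{Lip}F$ and on the local variation bound for $u_0$, so it is absolute. After decreasing $\delta_0$, we get $V_G(\omega_\Sigma)\le\varepsilon/10$.

Parts (a) and (b) now follow from Proposition 3. For (c), use the aperiodic tile set of Theorem 1(c). A control with a nonzero rational period and cost below $\varepsilon$ would give, by Lemma 9 and (5), a tiling with a nonzero period. This is impossible. ∎
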